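\documentclass[a4paper,12pt]{article}
\usepackage[body={165mm,225mm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\def\Z{\mathbb Z}

\begin{document}

\title{The Gauss Code Problem with Points of Arbitrary Multiplicity:
a Polynomial Solution in the Sphere and NP-Completeness in All Other
Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a cyclic word in which each letter may occur any number of
times. A closed curve in a closed surface $S$ {\em realizes} $W$ if it
meets its multiple points in the order given by $W$ and the branches
through each of these points cross pairwise. Gauss' problem is the case
in which $S$ is the sphere and all letters occur twice. We determine the
complexity of the general problem for every $S$. For the sphere we
compute from $W$, in polynomial time, a linear system over $\Z_2$ which is
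solvable exactly when $W$ is realizable. For every other closed surface
realizability is NP-complete, whether or not the curve is required to be
$2$-face colorable. Hence the linear solutions known for double points in
the projective plane and in the Klein bottle have no polynomial extension
to arbitrary words, unless P${}={}$NP.

\medskip\noindent{\bf Keywords:} Gauss code problem, multiple points,
lacets, closed surfaces, synchronized planarity, NP-completeness

\medskip\noindent{\bf Mathematical Subject Classification:} primary 05C10;
secondary 05C85, 68Q17
\end{abstract}

\section{Introduction}
In this paper a {\em Gauss code} is an arbitrary cyclic word $W$. The
number of occurrences of a letter is its {\em multiplicity}. A {\em
realization} of $W$ in a closed connected surface $S$ consists of distinct
points of $S$, one for each letter, and a closed curve which visits them
as $W$ prescribes and has no other multiple points. We require that any two
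branches through one of these points cross there, that is, that their ends
alternate around it. A realization is a {\em $2$-colorable lacet} if its
faces are disks and can be colored with two colors so that the two sides of
each edge differ.

Most of the literature concerns multiplicity $2$. For the sphere, solutions
were given by Dehn \cite{De}, by Lov\'asz and Marx \cite{LM} and by
Rosenstiehl \cite{Ro}. The $2$-colorable lacets of the projective plane are
characterized in \cite{LRS}, and those of the torus and the Klein bottle
are studied in \cite{CR}. Lins, Oliveira-Lima and Silva \cite{LOS} reduce
the case of the Klein bottle to a linear system over $\Z_2$. They take a
solution of the problem to mean a polynomial algorithm, or at least a good
characterization in the sense of Edmonds, and we adopt this standard.

Turaev \cite{Tu} extended the correspondence between words and curves to
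all multiplicities. He describes realizations in oriented surfaces by
finite data, but a word admits exponentially many choices of these data. We
know of no earlier polynomial algorithm or hardness result for arbitrary
words. Here the question is settled for all closed surfaces: the problem
is polynomial in the sphere and NP-complete in each of the others.

The closest earlier work on the algorithmic side is that of Carmesin
\cite{Ca}, of Fulek and T\'oth \cite{FT} and of Bl\"asius, Fink and Rutter
\cite{BFR}. It deals with planar embeddings in which given pairs of
distinct vertices have opposite rotations. Our operations on graphs and
our weight function are adapted from these papers, mainly from \cite{BFR}.
Their theorems do not cover our problem, since a multiple point constrains
a rotation against itself. Handling this requires solutions invariant under
an involution, and these meet additional obstructions. In \cite{FT} there
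is also an NP-completeness theorem, for graphs in an unbounded number of
tori. In our reduction there is a single curve, and one crosscap or one
handle suffices.

Section 2 contains an example and the tools from homology. The results are
stated in Section 3. Section 4 treats planar rotation systems and proves an
{\em Equator Theorem}. Section 5 uses it to solve the problem in the
sphere. The other surfaces are the subject of Section 6, which can be read
independently of Sections 4 and 5. Section 7 has some final remarks.

\section{An example and the algebraic tools}
Consider $W=(abc)^k$, with $k\ge2$. Its graph is a triangle with each side
repeated $k$ times. In the sphere the $k$ copies of a side form a bundle,
ordered from one triangular face to the other. Pairwise crossing at a
letter reverses this order, so a full turn around the triangle reverses it
too. But a full turn must permute the $k$ strands cyclically. So $W$ is
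realizable in the sphere for $k=2$, which gives the trefoil curve, and for
no larger $k$.

It is convenient to allow several curves. A {\em code} is a finite family
of words, each cyclic or linear. Its realizations are defined as before,
with a closed curve for each cyclic word and an arc for each linear word.
An arc extends a little beyond its first and last letters.

Recall that $H_1(S;\Z_2)$ carries the intersection form $\alpha\cdot\beta$,
which is bilinear, symmetric and non-degenerate. Its value is the parity of
the number of crossings of representatives in general position. A closed
curve $A$ is two-sided if and only if $A\cdot A=0$. We use the same symbol
for a closed walk and for its class. Suppose that two closed walks
$\alpha,\beta$ in a realization share no edge, and that at each common
letter both go straight along branches. If they visit the letter $x$
respectively $m_x(\alpha)$ and $m_x(\beta)$ times, then
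\begin{equation}\label{eq:int}
\alpha\cdot\beta=\sum_x m_x(\alpha)\,m_x(\beta) \pmod 2 .
\end{equation}
In this situation $\alpha\cdot\beta$ is determined by the code.

\section{Statement of the Main Results}
Graphs are finite and loopless, and may have parallel edges. A {\em dart}
is an end of an edge, and $H(v)$ is the set of darts at the vertex $v$. A
{\em rotation system} is a permutation $\rho$ of the darts whose cycles
are the sets $H(v)$. It is {\em planar} if on each component it comes from
an embedding in the oriented sphere.

A {\em mirror instance} is a triple $(G,\tau,\sigma)$ as follows. The map
$\tau$ is an involutive automorphism of the graph $G$ fixing no vertex. The
map $\sigma$ is an involution without fixed points on a $\tau$-invariant
set of vertices, called {\em paired}. It is extended to an involution on
their darts, which takes $H(v)$ to $H(\sigma v)$ and commutes with $\tau$.
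It need not respect edges. A {\em solution} is a planar rotation system
$\rho$ such that
\[
\tau\rho\tau=\rho^{-1},\qquad\mbox{and}\qquad
\sigma\rho\sigma=\rho^{-1}\ \mbox{ at the paired vertices.}
\]
An instance $I'$ is a {\em reduction} of $I$ if it retains the vertices of
degree at most $3$ of $I$, with their darts, and a solution of either
instance can be converted in polynomial time into a solution of the other
with the same rotations at those vertices.

\begin{proposition}[Main Lemma]\label{prop:lemma}
Given a mirror instance, one can in polynomial time either establish that
it has no solution or find a reduction of it of maximum degree at most $3$.
\end{proposition}

In a realization in the oriented sphere, each letter of multiplicity $2$
has a {\em sign} in $\Z_2$, which tells from which side the second branch
crosses the first.

\begin{proposition}[Main Theorem]\label{prop:main}
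$(a)$ From any code one can compute in polynomial time a linear system
$L\xi=r$ over $\Z_2$, with at most two unknowns in each equation, which is
solvable if and only if the code is realizable in the sphere. Each solution
yields a realization in polynomial time. The signs of the letters of
multiplicity $2$ are among the unknowns, and the sign vectors of the
realizations are exactly the restrictions of the solutions.

$(b)$ Let $S$ be any fixed closed surface other than the sphere. It is
NP-complete to decide whether a single cyclic word has a realization in
$S$. It is also NP-complete to decide whether it has a $2$-colorable lacet
in $S$.
\end{proposition}

The Main Lemma and part $(a)$ are proved in Section 5, and part $(b)$ in
Section 6.

\section{Rotation systems and an Equator Theorem}
An {\em interval} of a cyclic order is a set of consecutive elements. A
partition is {\em non-crossing} if no two elements of one class alternate
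with two elements of another. We use three operations, whose effect on
planarity is standard.

\begin{itemize}
\item[(P1)] To {\em stretch} $A\subset H(v)$ is to move the darts of $A$ to
a new vertex $v_A$, joined to $v$ by a new edge. Contraction of this edge
gives a bijection from the planar rotation systems of the new graph to
those of $G$ in which $A$ is an interval.

\item[(P2)] Partition $H(v)$ according to the components of $G-v$ to which
the edges lead. So two darts are in the same class if and only if they lie
on a common cycle. To {\em split} $v$ is to replace it by one vertex for
each class. A rotation system is planar if and only if this partition is
non-crossing and the system induced on the split graph is planar. Splitting
does not change the partitions at other vertices.

\item[(P3)] Two vertices $v,w$ of degree $d\geq3$ form a {\em dipole} if
their component consists of $d$ {\em pieces}, each of which is an edge $vw$
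or a component of $G-v-w$ with exactly one edge to $v$ and one to $w$. Let
$\delta$ exchange the dart at $v$ and the dart at $w$ of each piece. To
{\em open} the dipole is to give each piece its own copies of $v$ and $w$,
joined by a new edge. A rotation system $\rho$ is planar if and only if
$\delta\rho\delta=\rho^{-1}$ at $v,w$ and the system induced on the opened
graph is planar.
\end{itemize}

\begin{proposition}\label{prop:interval}
Let $v$ be a vertex of maximum degree $d\ge4$ which is not a cut vertex. In
polynomial time one can find either a dipole $v,w$, or a set
$A\subset H(v)$ with $2\le|A|\le d/2$ which is an interval in every planar
rotation system.
\end{proposition}
\begin{proof}
In the component of $v$, replace $v$ by $d$ leaves, one for each dart. The
resulting graph $G^*$ is connected. Consider any subtree containing these
leaves, and suppose that one of its edges divides them into two sets of
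size at least $2$. Both sets are intervals in every planar rotation system,
since otherwise two cycles of $G$ would meet only at $v$ and cross there.
The smaller set then serves as $A$.

Take a minimal such subtree $T$. If $T$ has two vertices of degree at least
$3$, an edge between them is as required. Otherwise $T$ consists of $d$
legs issuing from a vertex $w$. If two legs are connected in $G^*-w$, add
to $T$ a shortest path of $G^*-w$ between distinct legs, and delete the
edge at $w$ of one of these two legs. In the new tree the edge at $w$ of
the other leg separates $2$ of the leaves from $d-2$. In the remaining case
the legs lie in distinct components of $G^*-w$. As $w$ has degree at most
$d$, the pair $v,w$ is a dipole.
\end{proof}

The next fact is a form of Whitney's description of planar embeddings.

\begin{proposition}\label{prop:cubic}
Let $\rho_0$ be a planar rotation system of a graph of maximum degree at
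most $3$. Given a $\Z_2$-vector $\xi$ indexed by the cubic vertices, let
$\rho_\xi$ arise by reversing $\rho_0$ wherever $\xi_x=1$. Then $\rho_\xi$
is planar if and only if $\xi_x=\xi_y$ for all $x,y$ joined by three
edge-disjoint paths.
\end{proposition}
\begin{proof}
Three such paths form a dipole, so the condition is necessary by (P3). For
sufficiency we use induction on the number of cubic vertices. Isthmuses may
be deleted and components treated separately, so assume the graph
$2$-edge-connected. Suppose that a $2$-edge cut has cubic vertices on both
sides. A rotation system is then planar if and only if so are the two
systems obtained by shrinking one side to a vertex of degree $2$. Both
sides are connected, so three edge-disjoint paths in a shrunken graph
extend to the whole graph, and induction applies. If there is no such cut,
$\xi$ is constant by Menger's theorem, and $\rho_\xi=\rho_0^{\pm1}$.
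\end{proof}

Let $a,b$ be permutations of a finite non-empty set $H$. An {\em equator}
for $a,b$ is a cyclic order $c$ on $H$ such that the cycles of $a$ form a
non-crossing partition, each of them has the cyclic order induced by $c$,
and the same holds for $b$. Let $K(a,b)$ be the bipartite graph with a
{\em northern} vertex for each cycle of $a$, a {\em southern} vertex for
each cycle of $b$, and an edge for each $x\in H$ joining the two cycles
which contain $x$. Give it the rotations $a^{-1}$ in the north and $b$ in
the south.

Part $(i)$ below is essentially Lemma 2 of \cite{BFR}. Part $(ii)$ is its
projective counterpart. It is akin to the parity embeddings used by Cairns
and Nikolayevsky \cite{CN} for generalized thrackles.

\begin{proposition}[Equator Theorem]\label{prop:equator}
$(i)$ An equator exists if and only if the rotation system of $K=K(a,b)$ is
planar.

$(ii)$ Let $b=\iota a\iota$, where $\iota$ is an involution of $H$ without
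fixed points. An equator commuting with $\iota$ exists if and only if the
rotation system of $K$ is planar and $\iota$ maps at most one component of
$K$ to itself.

In both cases the equator can be found in polynomial time.
\end{proposition}
\begin{proof}
Given $c$, place $H$ in this order at equally spaced points of the equator
of a round sphere. Draw the cycles of $a$ as disjoint stars in the northern
hemisphere, and those of $b$ in the southern one. This embeds $K$ with the
stated rotations. In $(ii)$, $\iota$ is the half-turn of $c$, so the
southern drawing can be taken antipodal to the northern one. An invariant
component then contains a path between antipodal points, which projects to
a one-sided closed curve of the projective plane. Two such curves meet, so
at most one component is invariant.

For the converse we {\em merge} vertices. Given corners at two distinct
northern vertices, or at two distinct southern ones, cut the two rotations
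at these corners and concatenate them. Planarity is preserved if the
corners lie in different components or in a common face. After any sequence
of merges the original cycles are non-crossing suborders of the new ones.
When one northern and one southern vertex remain, planarity says that the
new $a$ and $b$ are equal, and this cyclic order is an equator.

In $(i)$, first merge to make $K$ connected. If there are still two
northern vertices, some southern vertex has consecutive edges leading to
distinct northern vertices. These have corners in a common face, and we
merge them. Southern vertices are treated in the same way.

In $(ii)$, $\iota$ acts on $K$, exchanging north and south and reversing
the rotations. We perform each merge together with its image under $\iota$.
This preserves $b=\iota a\iota$, so the final equator commutes with
$\iota$.

If no component is invariant, take a face $F$ of one component, with a
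northern corner $x$ and a southern corner $y$. Merge $x$ with $\iota y$.
The faces $F$ and $\iota F$ become one, so $\iota x$ can be merged with
$y$. Thus we may assume that exactly one component $K_0$ is invariant. The
others come in pairs $K_1,\iota K_1$. Attach $K_1$ to $K_0$ by any merge,
and $\iota K_1$ by its image. This makes $K$ connected.

Now no face $F$ equals $\iota F$. Otherwise $\iota$ would act as a
reflection on the polygon bounding $F$. It fixes no corner, since it
exchanges north and south, so it would fix a side and hence an element of
$H$. Therefore a merge across $F$, found as in $(i)$, leaves $\iota F$
intact, and the image merge can be made across $\iota F$. We repeat this
until two vertices remain.
\end{proof}

\section{Basic results for the proof of the Main Lemma}
Write $t^+=\max(t,0)$. An unpaired vertex of degree $d$ has {\em weight}
$(d-3)^+$. A pair $\{v,\sigma v\}$ of vertices of degree $d$ has weight
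$3(2d-7)^+$ if both are cut vertices, and $3(d-3)^+$ otherwise. The weight
of an instance is the sum of these numbers. It vanishes exactly when all
degrees are at most $3$.

Stretching, splitting and opening never turn an old vertex into a cut
vertex. The vertices produced by splitting are not cut vertices. If $v$ is
not a cut vertex, neither is $v_A$, for $\emptyset\ne A\ne H(v)$. So in
comparing weights we need only look at the vertices operated on.

Throughout this section $v$ has degree $d\ge4$. To {\em simplify} an
instance is to find a reduction of smaller weight, or to establish that
there is no solution. Call $v$ {\em antipodal} if $\sigma v=\tau v$. In
that case $\iota=\tau\sigma$ is an involution of $H(v)$, and it commutes
with the rotation at $v$ in every solution. Only the powers of a cyclic
permutation commute with it, so $\iota$ must be the identity or the
half-turn. If $\iota$ is the identity, we simplify by unpairing $v$ and
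$\tau v$. If it fixes some but not all darts, there is no solution. We
assume from now on that $\iota$ fixes no dart when $v$ is antipodal.

\begin{proposition}\label{prop:cut}
If $v$ is an unpaired cut vertex, or if $v$ and $\sigma v$ are both cut
vertices, the instance can be simplified.
\end{proposition}
\begin{proof}
Let $d_1,d_2,\ldots$ be the sizes of the classes at a cut vertex of degree
$d$. There are at least two classes, so $\sum(d_i-3)^+\le d-4$.

If $v$ is unpaired, split $v$ and $\tau v$. The weight drops, and a
solution induces a solution. Conversely, concatenate the rotations at the
copies of $v$ and use the mirror image at $\tau v$. By (P2) this gives a
solution of the old instance.

If $v$ is paired, split all of $v,\tau v,\sigma v,\sigma\tau v$. For each
resulting copy $u$ create a vertex $\hat u$, with a dart $\hat x$ for each
$x\in H(u)$. Let $\hat x$ and $\widehat{\sigma x}$ form an edge, and put
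$\tau\hat x=\widehat{\tau x}$. Discard the old pairings of the split
vertices, and pair $u$ with $\hat u$ by $x\leftrightarrow\hat x$. Each old
pair, of weight $3(2d-7)$, gives way to pairs of total weight at most
$3(2d-8)$.

Let rotations be given at all copies, reversed by $\tau$. Those at the
copies of $v$ form a permutation $a$ of $H(v)$. Write those at the copies
of $\sigma v$ as $\sigma b^{-1}\sigma$, where $b$ is also a permutation of
$H(v)$. The new pairings then force on the vertices $\hat u$ the rotation
system of $K(a,b)$, together with a disjoint mirror image of it if $v$ is
not antipodal. On the other hand, by (P2), the rotations at $v$ which
restore the split vertices planarly and respect the old pairings are
exactly the equators for $a,b$, subject to commuting with $\iota$ if $v$ is
antipodal.

If $v$ is not antipodal, Proposition \ref{prop:equator}$(i)$ shows that we
have a reduction. If $v$ is antipodal, then
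$\sigma b^{-1}\sigma=\tau a^{-1}\tau$, that is, $b=\iota a\iota$. The
abstract graph $K(a,b)$ depends only on the partitions, not on the
rotations. By Proposition \ref{prop:equator}$(ii)$, there is no solution if
it has two invariant components, and otherwise we have a reduction.
\end{proof}

\begin{proposition}\label{prop:stretch}
Let $A\subset H(v)$, with $2\le|A|\le d/2$, be an interval in every
solution. If $v$ is antipodal and $A$ meets $\iota A$, there is no
solution. Otherwise, stretching $A$, $\tau A$ and, when $v$ is paired, also
$\sigma A$ and $\sigma\tau A$, gives a reduction. Its weight is smaller if
$v$ is not a cut vertex.
\end{proposition}
\begin{proof}
An interval of size at most $d/2$ is disjoint from its image under the
half-turn, which proves the first assertion. In the remaining cases the
listed sets are disjoint, and all are intervals in every solution. Extend
$\tau$, and $\sigma$ if $v$ is paired, to the new vertices and darts
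according to the way they permute these sets. By (P1), stretching and
contracting are mutually inverse maps between the two sets of solutions.

Let $v$ not be a cut vertex, and put $k=|A|$. If $v$ is not antipodal, each
term $d-3$ of the weight is replaced by $(k-2)+(d-k-2)=d-4$. If $v$ is
antipodal, one pair of degree $d$ is replaced by pairs of degrees $k+1$,
$k+1$ and $d-2k+2$, and $2(k-2)+(d-2k-1)^+\le d-4$.
\end{proof}

\begin{proposition}\label{prop:dipole}
If $v,w$ is a dipole, the instance can be simplified.
\end{proposition}
\begin{proof}
The pair $\tau v,\tau w$ is a dipole too. Either $w=\tau v$ and it is the
same one, or the two pairs are disjoint. In the latter case $\tau v,\tau w$
lie in another component or in a single piece of the first dipole, and they
remain a dipole when the first is opened. Open both, and let
$D=\{v,w,\tau v,\tau w\}$. No vertex of $D$ is a cut vertex. The involution
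$\delta$ of (P3) is defined on all darts at $D$ and commutes with $\tau$.

By (P3), a solution amounts to a planar rotation system of the opened graph
together with rotations at $D$ reversed by $\delta$, the whole being
reversed by $\tau$ and $\sigma$. The rotations at $D$ are all determined by
the rotation $c$ at $v$. It remains to eliminate $c$. Call a vertex of $D$
{\em outer} if it is paired with a vertex outside $D$.

{\em Case 1: $w\ne\tau v$, and $v,w$ are both outer.} A suitable $c$ exists
exactly when $\sigma\delta\sigma$ takes the rotation at $\sigma v$ to the
reverse of that at $\sigma w$. Pair these two vertices by
$\sigma\delta\sigma$, and likewise their images under $\tau$.

{\em Case 2: some vertex of $D$ is outer, but Case 1 does not hold.} We may
assume that $v$ is outer. Apart from the pairing of $v$, the only condition
on $c$ is that it commute with an involution $\pi$ of $H(v)$. Indeed
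$\pi=\tau\delta$ if $w=\tau v$, and $\pi=\delta\tau\sigma\delta$ if $w$ is
antipodal. Otherwise $w$ is unpaired and $\pi$ is the identity. So a
suitable $c$ exists exactly when the rotation at $u=\sigma v$ commutes with
$\sigma\pi\sigma$. We impose this by pairing $u$ with $\tau u$ through
$\tau\sigma\pi\sigma$ and its inverse. The new pairing commutes with $\tau$
because $\pi$ is an involution.

{\em Case 3: no vertex of $D$ is outer.} The conditions now involve $c$
alone, and we decide them directly.
\begin{itemize}
\item If $w\ne\tau v$ and $\sigma v=w$, then $c$ must commute with
$\delta\sigma$. Such a $c$ exists if and only if all cycles of
$\delta\sigma$ on $H(v)$ have the same length.
\item If $w\ne\tau v$ and $\sigma v=\tau w$, then $\delta\tau\sigma$ must
reverse $c$. Such a $c$ exists if and only if $\delta\tau\sigma$ is an
involution of $H(v)$ with at most two fixed points.
\item Otherwise $c$ must commute with at most two given involutions, taken
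from $\tau\delta$, $\tau\sigma$ and $\delta\tau\sigma\delta$. Such a $c$
exists if and only if those which are not the identity are equal and have
no fixed point.
\end{itemize}
If no $c$ exists there is no solution. If one exists, we discard the
pairings at $D$.

In Cases 1 and 2 each new pair, of weight at most $3(2d-7)$, replaces two
pairs of weight $3(d-3)$. In Case 3 the positive weight of $D$ disappears.
\end{proof}

\begin{proof}[Proof of the Main Lemma (Proposition \ref{prop:lemma})]
Suppose that the maximum degree is $d\ge4$, attained at $v$. If Proposition
\ref{prop:cut} does not apply, then after possibly replacing $v$ by
$\sigma v$ we have that $v$ is not a cut vertex. By Proposition
\ref{prop:interval}, one of Propositions \ref{prop:stretch} and
\ref{prop:dipole} simplifies the instance. Each step takes polynomial time,
adds $O(d)$ vertices and edges, and does not raise the maximum degree. An
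instance of size $n$ has weight $O(n)$. So there are $O(n)$ steps, and all
the instances met have size $O(n^2)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (Proposition \ref{prop:main}), part
$(a)$]
Form the graph of the code: its vertices are the letters and the ends of
the linear words, and consecutive ones are joined by an edge. Subdivide the
edges to avoid loops. At each letter let $\iota$ exchange the two darts of
each branch. The branches cross pairwise exactly when $\iota$ is the
half-turn of the rotation, that is, when it commutes with the rotation. Let
$G$ consist of two copies of this graph, exchanged by $\tau$, and pair each
letter $v$ with $\tau v$ by $\sigma=\tau\iota$. The solutions of
$(G,\tau,\sigma)$, restricted to the first copy, are precisely the rotation
systems of the realizations in the sphere.

At a letter $v$ of multiplicity $2$, the two entering darts form an interval
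$A$ in every solution. Apply Proposition \ref{prop:stretch} to each such
$A$. The sign of $v$ is then recorded by the rotation at the cubic vertex
$v_A$. Next apply the Main Lemma. If it reports that there is no solution,
or if the final graph is not planar, output the system $0=1$.

Otherwise fix a planar rotation system $\rho_0$ of the final graph. By
Proposition \ref{prop:cubic}, planarity of $\rho_\xi$ is expressed by
equations $\xi_x+\xi_y=0$. The conditions on $\tau$ and $\sigma$ are void at
vertices of degree at most $2$. At a cubic vertex $x$ they prescribe
$\xi_x+\xi_{\tau x}$ and, if $x$ is paired, $\xi_x+\xi_{\sigma x}$. These
equations form $L\xi=r$. The unknown at $v_A$ differs from the sign of $v$
by a known constant, which we absorb into $r$.
\end{proof}

For $(abc)^3$, stretching at the three letters produces a cyclic chain of
dipoles of degree $4$. Two uses of Case 1 lead to the second alternative of
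Case 3. There $\delta\tau\sigma$ has a cycle of length $3$, which is the
obstruction seen in Section 2.

\section{Lacets on the other closed surfaces}
Fix a closed surface $S$ with $h=\dim H_1(S;\Z_2)\ge1$. We reduce from the
following interval selection problem. There are {\em sites} $s=1,\ldots,N$,
each with an integer interval $[i_s,j_s]\subseteq[1,m]$, and the sites are
partitioned into {\em groups}. A {\em selection} chooses one site from each
group so that the chosen intervals are pairwise disjoint.

Deciding whether a selection exists is known to be NP-hard, and the
argument is short. Satisfiability is NP-complete for formulas in
conjunctive normal form in which each variable occurs at most three times
\cite{To}. After removing pure variables and renaming literals, the $k$-th
variable occurs once negated and once or twice unnegated. Give the negated
occurrence the interval $[2k-1,2k]$, and the others the intervals
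$[2k-1,2k-1]$ and $[2k,2k]$. Let the clauses be the groups. A selection is
then a consistent choice of one literal in each clause.

We build a code $\mathcal W$ which is realizable in $S$ exactly when a
selection exists, and afterwards turn it into one word. Each group will
need a distinguished crosscap or handle at one of its sites. Sites can
share it when their intervals are disjoint.

Number the sites so that $j_1\le\cdots\le j_N$, and put
\[
a_s=i_s-\tfrac12,\qquad t_s=j_s+\frac{s}{2N+2}.
\]
Then $t_1<\cdots<t_N$, and $j_u<i_s$ implies $t_u<a_s$. Let $s^+$ be the
next site in the group of $s$, the last site being followed by the first.

\medskip\noindent{\bf The box.}
Take a rectangle in the plane, the {\em box}, with heights ranging over
$[-m-1,m+2]$. It has three vertical {\em lanes}. From left to right they
are I, II, III below height $-1/4$, and I, III, II above height $1/4$. In
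between, lanes II and III change places without meeting. If $S$ is
orientable, one of them passes over a handle. Otherwise both pass through a
crosscap. A crosscap also reverses the order within each of the two lanes.
In that case everything described below in the upper half of lane II,
connectors included, and in the lower half of lane III is to be drawn
mirror-reversed. This changes no word. We obtain $S$ by adding a point at
infinity and attaching the remaining handles or crosscaps outside the box.

The heights $\pm1,\ldots,\pm m$ are the {\em levels}. Each level has two
letters, a lower and an upper one. Let $\langle y,y'\rangle$ be the word of
the level letters met, in order, in moving monotonically from height $y$ to
height $y'$. It has even length.

\medskip\noindent{\bf Axes and chords.}
At height $m+1$ in lane II mark, from left to right, an {\em entrance} and
an {\em exit} for each of the sites $1,\ldots,N$. Above this height draw a
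simple polygonal arc, the {\em connector} of $s$, from the exit of $s$ to
the entrance of $s^+$. The connectors are in general position, with
polynomially many crossings. They stay in lane II, except that the
connector of the last site of each group makes a short excursion through
the top of the box.

Give a letter to each crossing of two connectors. Immediately after it, put
a further letter on each of the two, private to that connector. If $s$ is
not last in its group, put one more private letter at the end of its
connector. Let $k_s$ be the word read along the connector of $s$, and
define
\begin{gather*}
f_s=\langle -a_s,t_s\rangle,\qquad g_s=\langle -t_s,a_s\rangle,\\
b_s=\langle a_s,t_s\rangle\langle t_s,-t_s\rangle\langle -t_s,m+1\rangle\;
k_s\;\langle m+1,-t_{s^+}\rangle\langle -t_{s^+},-a_{s^+}\rangle .
\end{gather*}
Note that $b_s$ has even length if and only if $s$ is last in its group.
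Take new letters $c_s,d_s$ for each site. The code $\mathcal W$ contains,
for each group, a cyclic word called its {\em axis}, and for each site a
linear word called its {\em chord}. These are, respectively,
\[
\prod_{s\ {\rm in\ the\ group}} c_s\,\langle -a_s,a_s\rangle\,d_s\,b_s
\qquad\mbox{and}\qquad
g_s\,d_s\,b_s\,c_{s^+}\,f_{s^+}.
\]

\noindent{\bf Test curves.}
We draw closed curves $C_1,\ldots,C_h$, avoiding the connectors, which form
a basis of $H_1(S;\Z_2)$. If $S$ is non-orientable, $C_h$ traverses the box
from bottom to top between lanes II and III, so it passes once through the
crosscap. If $S$ is orientable, $C_1$ follows the right border of lane III
from the top of the box down to height $-1/3$, where it leaves to the
right. Also $C_h$ follows the right border of lane II from the bottom up to
height $1/3$, where it leaves to the right. These curves are closed up
outside the box, away from the other handles and crosscaps. In the
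orientable case $C_1\cdot C_h=1$, because the handle removes one crossing of
two plane curves. The rest of the basis lies outside the box.

Add a parallel copy $C'_k$ of each $C_k$. We arrange that these $2h$ {\em
test curves} meet only in double points outside the box. The word of a test
curve lists its double points and the letters of the levels it passes.
These words complete $\mathcal W$. Observe that $C_1,\ldots,C_{h-1}$ pass no
negative level.

\begin{proposition}\label{prop:sound}
In every realization of $\mathcal W$ in $S$ the axes are null-homologous.
If there is such a realization, then there is a selection.
\end{proposition}
\begin{proof}
By (\ref{eq:int}), the matrix $(C_k\cdot C'_l)$ is the same as in the
drawing above, since the two letters of a level contribute equally. It is
therefore non-singular, and $C_1,\ldots,C_h$ form a basis in the given
realization too. An axis $A$ meets $C_k$ only at level letters, so
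$A\cdot C_k=0$ for all $k$. Hence $A=0$ in homology.

In particular $A$ is two-sided. Label its sides $0$ and $1$, continuously
along it. Let $\varphi_s$ be the side into which $f_s$ leaves $c_s$, and
$\gamma_s$ the side from which $g_s$ arrives at $d_s$.

Just before $d_s$ the axis reads the word $g_s$, with $c_s$ inserted. Let
$\alpha_s$ be the closed walk which follows the chord from the first letter
of $g_s$ to $d_s$ and returns along this part of the axis. Similarly, just
after $c_s$ the axis reads $f_s$, with $d_s$ inserted. Let $\beta_s$ follow
the axis from $c_s$ to the last letter of this part, and return along the
part $f_s$ of the chord through $c_s$. Thus $\alpha_s$ visits only levels
between $-t_s$ and $a_s$, and turns only at $d_s$ and at level $-j_s$. The
walk $\beta_s$ visits only levels between $-a_s$ and $t_s$, and turns only
at $c_s$ and at level $j_s$.

We claim that
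\begin{equation}\label{eq:site}
\alpha_s\cdot\beta_s=1+\varphi_s+\gamma_s .
\end{equation}
Shift the axis part of $\alpha_s$ slightly to the side $\gamma_s$. Neither
walk visits the level where the other turns. At each common level letter
there are now three crossings, and these letters come in pairs. There is no
crossing near $d_s$. Near $c_s$ the shifted walk crosses $f_s$ exactly when
$\varphi_s=\gamma_s$. This proves (\ref{eq:site}).

Next consider the closed walk $\theta$ formed by the two copies of
$d_sb_sc_{s^+}$, one in the chord and one in the axis $A$. The chord leaves
$d_s$ on side $1+\gamma_s$ and reaches $c_{s^+}$ from side
$1+\varphi_{s^+}$. Shift the axis part of $\theta$ to the side
$1+\gamma_s$. For each occurrence of a letter in $b_s$, the chord crosses
all the branches of $A$ at that letter, while the shifted part crosses all
but one. To close up at $c_{s^+}$, one more crossing is needed exactly when
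$\gamma_s\ne\varphi_{s^+}$. As $\theta\cdot A=0$, we get
\begin{equation}\label{eq:chord}
\gamma_s+\varphi_{s^+}=|b_s| \pmod 2 .
\end{equation}
Sum (\ref{eq:site}) and (\ref{eq:chord}) over a group with $k$ sites. This
gives $\sum_s\alpha_s\cdot\beta_s=k+(k-1)=1$. So we can choose in each group
a site with $\alpha_s\cdot\beta_s=1$.

For $k<h$ the curve $C_k$ avoids the points where $\alpha_s$ turns, and
(\ref{eq:int}) gives $\alpha_s\cdot C_k=0$. So all the $\alpha_s$ lie in one
subspace of dimension $1$. For chosen sites they are non-zero, hence all
equal. It follows that $\alpha_s\cdot\beta_u=\alpha_u\cdot\beta_u=1$ for
any two chosen sites $s\ne u$.

Suppose that the intervals of $s$ and $u$ meet. Then $j_u\ge i_s$ and
$j_s\ge i_u$, so $\alpha_s$ avoids level $j_u$ and $\beta_u$ avoids level
$-j_s$. At each common letter both walks then have two straight branches,
and (\ref{eq:int}) gives $\alpha_s\cdot\beta_u=0$. This contradiction shows
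that the chosen sites form a selection.
\end{proof}

\begin{proposition}\label{prop:complete}
If there is a selection, then $\mathcal W$ is realizable in $S$.
\end{proposition}
\begin{proof}
Let $s_1<\cdots<s_q$ be the chosen sites, so that $t_{s_l}<a_{s_{l+1}}$. At
first we ignore the level letters. Take vertical columns $P_s,E_s$ for
every site, and further columns $F_s,G_s$ for the chosen ones. From left to
right they are placed as follows:
\begin{center}
\begin{tabular}{ll}
lane I: & $P_{s_q},\ldots,P_{s_2},P_{s_1}$;\\
lane II: & $F_{s_1},B_1,E_{s_1},\ F_{s_2},B_2,E_{s_2},\ \ldots,\
F_{s_q},B_q,E_{s_q},\ B_{q+1}$;\\
lane III: & $G_{s_1},G_{s_2},\ldots,G_{s_q}$.
\end{tabular}
\end{center}
Here $B_l$ lists the pairs $P_u,E_u$ for $s_{l-1}<u<s_l$, in increasing
order of $u$, with $s_0=0$ and $s_{q+1}=N+1$.

The {\em spine} of $s$ descends along $E_s$ from height $m+1$ to $-t_s$,
runs left to $P_s$, and ascends along $P_s$ to height $t_s$. The axis
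follows the boundary of a thin band around the spine, from the entrance of
$s$ to its exit, and then takes the connector. This is possible because the
columns $E_s$ come in the order $1,\ldots,N$. The axis ascends on the right
of $P_s$, and there we put $c_s$ at height $-a_s$ and $d_s$ at height $a_s$.

For a chosen site, $f_s$ runs right from $c_s$ to $F_s$ and then up $F_s$,
stopping just below height $t_s$. The arc $g_s$, traced backwards, runs
right from $d_s$ to $G_s$ and then down $G_s$, stopping just above height
$-t_s$.

These pieces create no crossings. For a site $u$ which is not chosen, $P_u$
and $E_u$ are adjacent. For $s=s_l$ there are three horizontal segments to
check.
\begin{itemize}
\item The segment of the spine at height $-t_s$ passes only $F_s$ and
columns of sites $u<s$. Nothing drawn in them is as low as $-t_s$.
\item The segment of $f_s$ at height $-a_s$ passes only columns of sites
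$u\le s_{l-1}$, and these have $t_u<a_s$.
\item The segment of $g_s$ at height $a_s$ goes directly from lane I to
lane III. It passes only the columns $P_u,G_u$ of chosen sites $u<s$, and
again $t_u<a_s$.
\end{itemize}
None of these segments reaches a test curve.

For a site which is not chosen, $f_s$ and $g_s$ run close to the ascending
part of the axis, on opposite sides of it. If the site precedes the chosen
site of its group, put $f_s$ on the right and $g_s$ on the left. If it
follows the chosen site, put $f_s$ on the left and $g_s$ on the right. At
the chosen site both are on the right. Consequently $g_s$ and $f_{s^+}$ are
on opposite sides of the axis if $s$ is not last in its group, and both are
on the right if $s$ is last.

The chord of $s$ crosses the axis at $d_s$ and accompanies it to $c_{s^+}$,
keeping closer to it than any $f_u$ or $g_u$. Where two connectors cross,
we let all four strands cross pairwise at one point. This exchanges each
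chord with its axis, and a double point at the following private letter
exchanges them back. If $s$ is not last, the chord changes side at its
final private letter. By the preceding paragraph it reaches $c_{s^+}$ on
the side opposite to $f_{s^+}$. So it crosses the axis there and continues
as $f_{s^+}$.

Finally, at each level all strands in the box are vertical. Gather them
through two consecutive points, so that they cross pairwise at the first
and cross back at the second. These points are the letters of the level,
and we have realized $\mathcal W$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (Proposition \ref{prop:main}), part
$(b)$]
Both problems are in NP. A realization is described by the rotations and
edge twists of a neighborhood of the curve, the grouping of its boundary
circles into faces, and the topological types of the faces. All the
requirements can be checked from these data.

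For hardness we transform $\mathcal W$ into one cyclic word $W$, by two
operations. To {\em double} a linear word $x_1\cdots x_p$ is to replace it
by the cyclic word $x_1\cdots x_px_p\cdots x_1$. A realization follows suit:
replace the arc by two nearby strands, which cross each other at each
letter and are joined at both ends. Conversely, deleting the return strand
recovers the arc.

To {\em splice} two closed curves is to join them by a half-twisted band,
along an arc otherwise disjoint from the curves. The result has the word
$zAzB$, where $z$ is a new letter and $A,B$ are the two words read from the
ends of the arc in suitable directions. Conversely, in any realization of a
code containing $zAzB$, the two ends of the loop $A$ are consecutive at
$z$. So smoothing $z$ recovers closed curves with words $A$ and $B$.

Double every chord. In the drawing of Proposition \ref{prop:complete}, take
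as its forward strand the one which is next to the axis just after $d_s$.
Splice it to the axis there, both being read forward. Every curve now meets
the exterior of the box, which is connected. As long as several curves
remain, two of them can be spliced along an arc of this exterior.

The drawing outside the box does not depend on the selection. Indeed, the
chord of a last site always runs on the left of its axis, with its forward
strand in the middle. The positions in the words of the arcs outside the
box do not depend on the selection either. So all the splices can be
determined without knowing a selection, and the resulting word $W$ is
computed in polynomial time.

A realization of $W$ in $S$ yields one of $\mathcal W$, and hence a
selection by Proposition \ref{prop:sound}. Conversely, a selection yields a
realization of $W$, and it remains to see that this is a $2$-colorable
lacet.

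Its graph is connected and carries the basis $C_1,\ldots,C_h$. So a regular
neighborhood of it, with $p$ boundary circles say, has Euler characteristic
$2-h-p$. The faces, at most $p$ in number, then have total Euler
characteristic $p$, and thus all are disks. The homology class of the curve
is the sum of those of the axes, of the doubled chords and of the pairs
$C_k+C'_k$. The axes are null by Proposition \ref{prop:sound}, and the other
terms are null by construction. Therefore the curve bounds a union of faces
modulo $2$, which gives the required coloring.
\end{proof}

\section{Concluding Remarks}
By part $(b)$ of the Main Theorem, the realizable words of a surface other
than the sphere have no good characterization unless NP${}={}$co-NP. For
words of arbitrary multiplicity, linear solutions of the kind found in
\cite{LOS} thus stop at the sphere. Our reduction uses letters of unbounded
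multiplicity, and it says nothing about words whose multiplicities are
bounded.

The Main Lemma also covers other kinds of multiple points in the sphere. A
letter at which nothing is required of the branches is left unpaired. A
letter at which no two branches may cross is paired with the center of a
new bouquet of cycles, one cycle for each branch. So the problem remains
polynomial when each letter is declared to be crossing, touching or free.

\end{document}
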